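# The classification of evolution algebras in every finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a complete isomorphism invariant for finite-dimensional evolution algebras over any field of characteristic not 2, and determine which values it takes. Over an algebraically closed field this yields, in each dimension, finitely many explicit families with monomial moduli. We deduce the structure of all automorphism groups and derivation algebras. We determine which reductive groups are automorphism groups, and which algebraic groups are automorphism groups of non-degenerate algebras. We also prove a Krull–Schmidt theorem for all evolution algebras, prove the Cadavid–Rodiño Montoya–Rodríguez conjecture on random walks, and show that isomorphism testing over a fixed finite field of odd order is equivalent to code equivalence.

## 1. Introduction

An *evolution algebra* over a field $K$ is an algebra $A$ with a *natural basis*: a basis $(e_i)$ with $e_ie_j=0$ for $i\ne j$. It is *non-degenerate* if its annihilator is zero, and *perfect* if $A^2=A$. Natural bases are far from unique, so in general neither the structure matrix nor its graph is an invariant. This is the main obstacle to a structure theory.

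### Previous results

See the survey [KMV, Part 1] of October 2026 for a full account.

* **Classification.** Under various hypotheses on the field, classifications exist in dimension at most 3 [CLOR, CSV2], for perfect non-simple algebras of dimension 4 (see [KMV]), for nilpotent algebras of dimension at most 5 [EL2], and for algebras with $\dim A^2=1$ [BMMS]. A finite-dimensional perfect algebra has a unique natural basis up to order and scaling [EL1]. A classification method for non-degenerate algebras is given in [CFK] and carried out up to dimension 3.
* **Decomposition.** A non-degenerate evolution algebra of any dimension is uniquely a direct sum of indecomposable ideals, and this uniqueness fails for degenerate algebras [CSV1]. Uniqueness up to isomorphism holds in finite dimension [EL2].
* **Symmetries.** Automorphism groups of finite-dimensional perfect algebras are finite [EL1] and are described in [EL3]. Every finite group occurs [CLTV]. Derivations are known for structure matrices of corank at most one [CGOT, EL3] and for several special families.
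* **Random walks.** The evolution algebras of a non-singular graph and of its random walk are isomorphic exactly when the graph is regular or biregular [CRR]. The same was conjectured there for singular graphs, and has been checked for some families (see [KMV, §1.7]).

### New results

1. In characteristic not 2, finite-dimensional evolution algebras are classified by explicit linear-algebraic data, which we call *skeletons*, up to permuting and rescaling coordinates (Theorem 3.2). Over an algebraically closed field the rescalings can be eliminated too (Corollary 3.3).
2. Every evolution algebra, of any dimension over any field, is a direct sum of indecomposable ideals, uniquely up to an automorphism. We give a criterion for indecomposability (Theorem 4.1).
3. We describe $\operatorname{Aut}A$ and $\operatorname{Der}A$ for every finite-dimensional $A$ in characteristic not 2 (Theorems 5.1 and 5.2).
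4. Over an algebraically closed field of characteristic 0, we determine all automorphism groups of non-degenerate algebras, and all reductive automorphism groups (Theorem 6.1).
5. The conjecture of [CRR] is true, also for infinite locally finite graphs (Theorem 7.1).
6. For fixed odd $q$, isomorphism of evolution algebras over $\mathbb F_q$ is polynomial-time equivalent to linear code equivalence (Theorem 8.1). This measures exactly the difficulty of the search that remains in item 1.

We build on two known ideas. The block decomposition of Section 2 is due, in finite dimension, to Boudi, Cabrera Casado and Siles Molina [BCS]; see also [EL2]. Witt's extension theorem was applied to the case of a single block in [BMMS].

## 2. Lines and blocks

In this section the field and the dimension are arbitrary. Put $Z=\{x\in A:xA=0\}$, and let $\pi:A\to V=A/Z$ be the quotient map. For $x=\sum x_ie_i$ we have
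$$xA=\operatorname{span}\{e_i^2:x_i\neq0\}.$$
So $Z$ is spanned by the $e_i$ with $e_i^2=0$. The one-dimensional subspaces of the form $xA$ are exactly the nonzero spaces $Ke_i^2$. We call them the *lines* of $A$ and list them without repetition as $Kw_r$, $r\in R$. They span $A^2$.

The *block* of $r$ is
$$V_r=\{x:xA\subseteq Kw_r\}/Z.$$
Lines and blocks do not depend on the natural basis. Let $B_r$ be the set of $i$ with $e_i^2=\beta_iw_r$ for some $\beta_i\neq0$. Then $(\pi e_i)_{i\in B_r}$ is a basis of $V_r$, so $V=\bigoplus V_r$. Let $\pi_r:A\to V_r$ be the components of $\pi$, and let $b_r$ be the diagonal form on $V_r$ with entries $\beta_i$. Then
$$xy=\sum_{r}b_r(\pi_rx,\pi_ry)\,w_r.\tag{1}$$

Conversely, suppose we are given:

* nonzero spaces $V_r$ with symmetric forms $b_r$, each having an orthogonal basis of non-isotropic vectors;
* a vector space $A$ with a linear surjection $\pi:A\to\bigoplus V_r$;
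* nonzero, pairwise non-proportional vectors $w_r\in A$.

Then (1) defines an evolution algebra with annihilator $\ker\pi$, lines $Kw_r$ and blocks $V_r$. A natural basis consists of a basis of $\ker \pi$ and lifts of the orthogonal bases.

For $t\in K^\times$, a *$t$-similarity* between spaces with symmetric forms is a linear bijection $g$ with $b'(gx,gy)=t\,b(x,y)$. Primes refer to a second algebra $A'$.

**Lemma 2.1.** *A linear bijection $\varphi:A\to A'$ is an algebra isomorphism if and only if there are a bijection $\sigma:R\to R'$, scalars $t_r\in K^\times$ and $t_r$-similarities $g_r:V_r\to V'_{\sigma r}$ such that*
$$\varphi(w_r)=t_rw'_{\sigma r},\qquad \pi'_{\sigma r}\varphi=g_r\pi_r\qquad(r\in R).$$

*Proof.* An isomorphism preserves the annihilator, the lines and their blocks. This gives $\sigma$, $t_r$ and $g_r$. Applying $\varphi$ to (1) with $\pi x,\pi y\in V_r$ shows that $g_r$ is a $t_r$-similarity. The converse follows by substitution in (1). ∎

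**Lemma 2.2.** *Let $\alpha:A^2\to A'^2$ and $g:V\to V'$ be linear bijections with $\pi'\alpha=g\pi$ on $A^2$. Let $h:Z/(Z\cap A^2)\to Z'/(Z'\cap A'^2)$ be a linear bijection. Then some linear bijection $\varphi:A\to A'$ extends $\alpha$, satisfies $\pi'\varphi=g\pi$, and induces $h$.*

*Proof.* Write $Z=(Z\cap A^2)\oplus T$ and $Z'=(Z'\cap A'^2)\oplus T'$, and view $h$ as a map $T\to T'$. Write $A=A^2\oplus T\oplus C$. Then $\pi$ maps $C$ bijectively onto a complement of $\pi(A^2)$.

Choose a linear map $s:C\to A'$ with $\pi's=g\pi|_C$. Then $\pi's$ maps $C$ bijectively onto a complement of $\pi'(A'^2)$. Hence $A'=A'^2\oplus T'\oplus s(C)$. Take $\varphi=\alpha\oplus h\oplus s$. ∎

## 3. The classification

In this section $\operatorname{char}K\ne2$. A *quadratic space* is a finite-dimensional space with a non-degenerate symmetric bilinear form. We use the following form of Witt's extension theorem.

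**Lemma 3.1.** *Let $U\subseteq V$ and $U'\subseteq V'$ be subspaces of quadratic spaces. Put $M=U^\perp/(U\cap U^\perp)$, and define $M'$ likewise. Any pair of $t$-similarities $f:U\to U'$ and $m:M\to M'$ is induced by a $t$-similarity $V\to V'$. This $t$-similarity is unique if $M=0$ and $\dim U^\perp\le1$.*

*Proof.* Rescale the form on $V$ so that $t=1$. Put $J=U\cap U^\perp$ and write $U=P\oplus J$. Then $P$ is non-degenerate and $J$ is totally isotropic in $P^\perp$. Choose a totally isotropic $J^*\subseteq P^\perp$ in duality with $J$. Then
$$V=P\perp(J\oplus J^*)\perp\widetilde M,\qquad U^\perp=J\oplus\widetilde M,\qquad \widetilde M\cong M.\tag{2}$$
Decompose $V'$ in the same way, using $P'=fP$. Take $f$ on $P\oplus J$, the contragredient of $f|_J$ on $J^*$, and $m$ on $\widetilde M$.

For uniqueness, let $g$ be an isometry of $V$ fixing $U$ pointwise. Then $(g-1)V\subseteq U^\perp$. If $U^\perp=0$ we are done. Otherwise $U^\perp=Kj$ with $j$ isotropic. For $v\notin U=j^\perp$, write $gv=v+cj$. The equation $b(gv,gv)=b(v,v)$ gives $2c\,b(v,j)=0$, so $c=0$. ∎

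### Skeletons

Call $A$ *block-finite* if every $V_r$ is finite-dimensional. This includes all finite-dimensional algebras. Let $F$ be the vector space with basis $(\varepsilon_r)_{r\in R}$, and define $\Omega:F\to A$ by $\Omega\varepsilon_r=w_r$. Put $U_r=\pi_r(A^2)$. The *skeleton* of $A$ consists of
$$N=\ker\Omega,\qquad N_r=\ker\pi_r\Omega,\qquad Q_r(u,v)=b_r(\pi_r\Omega u,\pi_r\Omega v),$$
$$M_r=U_r^\perp/(U_r\cap U_r^\perp),\qquad k=\dim Z/(Z\cap A^2).$$

These data can be read from the structure matrix. If $w_s=\sum_i w_{is}e_i$, then $N$ is the null space of the matrix $(w_{is})$, and $N_r$ is the null space of its rows in $B_r$. Also
$$Q_r(\varepsilon_a,\varepsilon_b)=\sum_{i\in B_r}\beta_iw_{ia}w_{ib}.$$

An *abstract skeleton* on a set $R$ consists of a subspace $N\subseteq F$, subspaces $N_r\subseteq F$ of finite codimension, symmetric forms $Q_r$ on $F$, quadratic spaces $M_r$, and a cardinal $k$, such that:

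* **(S1)** $N\subseteq N_r\subseteq\operatorname{rad}Q_r$ for all $r$;
* **(S2)** the images of the $\varepsilon_r$ in $F/N$ are nonzero and pairwise non-proportional;
* **(S3)** $M_r\ne0$ whenever $N_r=F$;
* **(S4)** each $\varepsilon_s$ lies in all but finitely many $N_r$.

The skeleton of a block-finite algebra satisfies these conditions.

An *equivalence* of skeletons is a monomial bijection $\mu:F\to F'$, $\varepsilon_r\mapsto t_r\varepsilon'_{\sigma r}$, such that
$$\mu N=N',\qquad \mu N_r=N'_{\sigma r},\qquad Q'_{\sigma r}(\mu u,\mu v)=t_rQ_r(u,v),$$
each $M_r$ is $t_r$-similar to $M'_{\sigma r}$, and $k=k'$.

**Theorem 3.2 (Classification).** *Let $\operatorname{char}K\neq2$. Taking the skeleton is a bijection from isomorphism classes of block-finite evolution algebras to equivalence classes of abstract skeletons. Moreover,*
$$\dim A=\sum_r\bigl(2\dim F/N_r-\operatorname{rank}Q_r+\dim M_r\bigr)+\dim\Bigl(\bigcap_rN_r\Bigr)/N+k.\tag{3}$$
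*Given an equivalence $\mu$ between the skeletons of $A$ and $A'$, any $t_r$-similarities $m_r:M_r\to M'_{\sigma r}$, and any linear bijection $h:Z/(Z\cap A^2)\to Z'/(Z'\cap A'^2)$, there is an isomorphism $A\to A'$ inducing all of them.*

*Proof.* **Invariance.** Let $\varphi$ be an isomorphism, with $\sigma,t_r,g_r$ as in Lemma 2.1, and let $\mu$ be the corresponding monomial map. Then
$$\Omega'\mu=\varphi\Omega,\qquad \pi'_{\sigma r}\Omega'\mu=g_r\pi_r\Omega.$$
These identities give the conditions on $N$, $N_r$ and $Q_r$. They also give $g_rU_r=U'_{\sigma r}$, so $g_r$ induces a $t_r$-similarity $M_r\to M'_{\sigma r}$. Clearly $k=k'$. Taking $\varphi=\mathrm{id}$ shows that different choices of the $w_r$ give equivalent skeletons.

**Completeness.** Let $\mu,m_r,h$ be given. We have $A^2\cong F/N$ and $U_r\cong F/N_r$. So $\mu$ induces a linear bijection $\alpha:A^2\to A'^2$ and $t_r$-similarities $f_r:U_r\to U'_{\sigma r}$. They satisfy $\alpha w_r=t_rw'_{\sigma r}$, and $\pi'_{\sigma r}\alpha=f_r\pi_r$ on $A^2$.

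By Lemma 3.1, $f_r$ and $m_r$ are induced by a $t_r$-similarity $g_r:V_r\to V'_{\sigma r}$. Apply Lemma 2.2 to $\alpha$, $\bigoplus g_r$ and $h$. The resulting map is an algebra isomorphism by Lemma 2.1.

**Realisation.** Take an abstract skeleton. Give $U_r=F/N_r$ the form induced by $Q_r$. Let $J_r$ be its radical, write $U_r=P_r\oplus J_r$, and set
$$V_r=P_r\perp(J_r\oplus J_r^*)\perp M_r,$$
with the hyperbolic form on $J_r\oplus J_r^*$. This is a nonzero quadratic space by (S3). It has an orthogonal basis because $\operatorname{char}K\ne2$.

By (S1) and (S4), the quotient maps define a linear map $\lambda:F/N\to\bigoplus V_r$. Choose a complement $C$ of its image and a space $T$ of dimension $k$. Put
$$A=F/N\oplus C\oplus T,\qquad \pi(u,c,z)=\lambda u+c,\qquad w_r=\varepsilon_r+N.$$
By (S2), formula (1) defines an evolution algebra with these lines and blocks. It has $A^2=F/N$ and $Z=\ker\lambda\oplus T$, and its skeleton is the given one. Adding $\dim V$ and $\dim Z$ gives (3). ∎

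### Explicit families

Now let $K$ be algebraically closed, $\dim A=n<\infty$ and $R=\{1,\dots,\rho\}$. Put coordinates on a skeleton as follows.

1. Write $N$ in reduced echelon form, with basis vectors $\varepsilon_p+\sum_jc_{pj}\varepsilon_j$. The non-pivot $\varepsilon_j$ form a basis of $F/N$.
2. In that basis, write each $N_r/N$ in reduced echelon form. The remaining $\varepsilon_j$ form a basis of $F/N_r$.
3. In that basis, write $Q_r$ as a symmetric matrix.

The *coordinates* are the free entries of all these matrices. The *shape* consists of $n$, $\rho$, the numbers $n_r=\dim V_r\geq 1$, the pivot sets, and the set $S$ of positions of the nonzero coordinates.

A diagonal equivalence $t\in(K^\times)^\rho$ preserves the shape. It multiplies an echelon entry $c_{pj}$ by $t_j/t_p$, and $Q_r(\varepsilon_a,\varepsilon_b)$ by $t_r/(t_at_b)$. So each nonzero coordinate $y_s$ has a weight $\chi_s\in\mathbb Z^\rho$. For each shape, fix a basis $a^1,\dots,a^d$ of the lattice
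$$\Bigl\{a\in\mathbb Z^S:\sum_s a_s\chi_s=0\Bigr\}.$$
The *moduli* are the $d$ Laurent monomials $\prod_s y_s^{a^j_s}$.

**Corollary 3.3.** *There are finitely many shapes in each dimension. For each shape, the moduli identify the skeletons, up to diagonal equivalence, with a Zariski-open subset of $(K^\times)^d$. Two finite-dimensional evolution algebras are isomorphic if and only if, for some numbering of their lines, they have the same shape and the same moduli.*

*Proof.* Finiteness follows from $\rho\le\sum n_r\le n$. Over $K$, a quadratic space is determined by its dimension. So the shape and the coordinates determine $M_r$ and $k$, by (2) and (3). The only constraints on $y\in(K^\times)^S$ are (S2) and
$$\operatorname{rank}Q_r\ge2\dim F/N_r-n_r,\qquad \dim\Bigl(\bigcap N_r\Bigr)/N\le n-\sum n_r.$$
These are open conditions, invariant under diagonal equivalence.

The moduli are invariant. If $y$ and $y'$ have equal moduli, then $\chi_s\mapsto y'_s/y_s$ defines a homomorphism from a subgroup of $\mathbb Z^\rho$ to $K^\times$. It extends to $\mathbb Z^\rho$ because $K^\times$ is divisible, and the extension is a diagonal equivalence.

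The lattice above is a direct summand of $\mathbb Z^S$. So the moduli map is the projection of $(K^\times)^S$ onto a direct factor, and it is open. The last assertion follows from Theorem 3.2. ∎

Thus every algebra occurs in these families at least once and at most $\rho!$ times. Testing isomorphism requires solving no polynomial equations.

**Examples.** For $\rho=1$ there are three cases: $Q_1\ne0$; $Q_1=0$ with $N_1=0$; and $N_1=F$. In each case the algebra is determined by $\dim M_1$ and $k$. This is the case $\dim A^2=1$ of [BMMS].

For $\rho=2$, take $N=N_r=0$, $M_r=0$ and $k=0$, with $Q_1,Q_2$ invertible and without zero entries. These are non-perfect algebras of dimension 4. There is a unique rescaling with $Q_r(\varepsilon_r,\varepsilon_r)=1$ for $r=1,2$. The other four entries are then complete invariants, up to exchanging the indices 1 and 2.

## 4. Krull–Schmidt in arbitrary dimension

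Here the field and the dimension are arbitrary. Define a graph $\Delta(A)$ on $R$ by joining $r$ and $s$ in either of the following cases:

* $\pi_rw_s\ne0$ or $\pi_sw_r\neq0$;
* $w_r$ and $w_s$ lie in a common minimal linearly dependent subset of $\{w_a:a\in R\}$.

This graph does not depend on a natural basis.

**Theorem 4.1.** *Every evolution algebra $A$ is a direct sum of indecomposable ideals. Any two such decompositions are carried to each other by an automorphism of $A$. There is one summand with nonzero product for each component of $\Delta(A)$, and there are $k=\dim Z/(Z\cap A^2)$ one-dimensional summands with zero product.*

*In particular, if $A^2\ne0$, then $A$ is indecomposable if and only if $Z\subseteq A^2$ and $\Delta(A)$ is connected.*

*Proof.* **A decomposition.** Let $R_\gamma$ be the components of $\Delta(A)$. Put
$$W_\gamma=\operatorname{span}\{w_r:r\in R_\gamma\},\qquad V_\gamma=\bigoplus_{r\in R_\gamma}V_r.$$
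The first kind of edge gives $\pi W_\gamma\subseteq V_\gamma$. The second gives $A^2=\bigoplus W_\gamma$. Indeed, choose a basis of each $W_\gamma$ among its $w_r$. A minimal dependent subset of the union of these bases would lie in one component, which is impossible.

Choose $C_\gamma\subseteq A$ mapping bijectively onto a complement of $\pi W_\gamma$ in $V_\gamma$. Choose a complement $T$ of $Z\cap A^2$ in $Z$. With $A_\gamma=W_\gamma\oplus C_\gamma$, we have
$$A=T\oplus\bigoplus_\gamma A_\gamma.\tag{4}$$
Since $\pi A_\gamma=V_\gamma$, we have $AA_\gamma=W_\gamma$, so $A_\gamma$ is an ideal. Also $Z\cap A_\gamma\subseteq W_\gamma$.

**Arbitrary decompositions.** Let $A=\bigoplus I_j$ be a direct sum of ideals. For $x=\sum x_j$ we have $xA=\bigoplus x_jI_j$. Hence $Z=\bigoplus(Z\cap I_j)$ and $V=\bigoplus\pi I_j$.

If $xA=Kw_r$, then exactly one $x_j$ lies outside $Z$. For this $j$ we have $w_r\in I_j$ and $\pi x\in\pi I_j$. Therefore the sets $S_j=\{r:w_r\in I_j\}$ partition $R$, and
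$$\pi I_j=\bigoplus_{r\in S_j}V_r,\qquad I_j^2=\operatorname{span}\{w_r:r\in S_j\}.\tag{5}$$
It follows that no edge joins different sets $S_j$. By Section 2, $I_j$ is an evolution algebra, and $\Delta(I_j)$ is the subgraph induced on $S_j$.

**The criterion.** Suppose $Z\subseteq A^2$, $\Delta(A)$ is connected and $A=I_1\oplus I_2$. Then one $S_j$, say $S_2$, is empty. So $I_2\subseteq Z\subseteq A^2\subseteq I_1$, and $I_2=0$. The converse follows from (4).

In particular every $A_\gamma$ is indecomposable. Splitting $T$ into one-dimensional subspaces proves existence.

**Uniqueness.** Suppose all $I_j$ are indecomposable. If $I_j^2\ne0$, the criterion shows that $S_j$ is a component $R_\gamma$ and that $Z\cap I_j\subseteq I_j^2$. By (5), $I_j^2=W_\gamma$ and $\pi I_j=V_\gamma$. Lemmas 2.2 and 2.1, with $\alpha$ and $g$ the identity, give $A_\gamma\cong I_j$.

The remaining $I_j$ are one-dimensional with zero product. Their sum is a complement of $Z\cap A^2$ in $Z$, so there are $k$ of them. The direct sum of the isomorphisms between corresponding summands is the required automorphism. ∎

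## 5. Automorphisms and derivations

Let $\dim A<\infty$ and $\operatorname{char}K\neq2$. Let $\Gamma(A)$ be the group of self-equivalences of the skeleton. It is an explicit group of monomial matrices. Let $\widetilde\Gamma(A)$ be the group of tuples $(\mu,(m_r))$, where $\mu\in\Gamma(A)$ and each $m_r:M_r\to M_{\sigma r}$ is a $t_r$-similarity.

**Theorem 5.1.** *There are exact sequences*
$$1\to\mathcal U\to\operatorname{Aut}A\to\widetilde\Gamma(A)\times GL_k(K)\to1,$$
$$1\to\prod_rO(M_r)\to\widetilde\Gamma(A)\to\Gamma(A)\to1,$$
*where $\mathcal U$ consists of unipotent maps.*

*Proof.* The second sequence is exact by definition. Surjectivity in the first is the last assertion of Theorem 3.2.

Let $\varphi$ lie in the kernel. It fixes $A^2$ pointwise and acts trivially on $Z/(Z\cap A^2)$, so it is unipotent on $Z$. Each $g_r$ is an isometry that fixes $U_r$ pointwise and acts trivially on $M_r$. Hence $g_r-1$ maps each term of
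$$V_r\supseteq U_r^\perp\supseteq U_r\cap U_r^\perp\supseteq0$$
into the next. So $\varphi$ is also unipotent on $A/Z$. ∎

Let $\mathfrak t$ be the space of diagonal maps $\tau:\varepsilon_r\mapsto\tau_r\varepsilon_r$ that preserve $N$ and every $N_r$, and satisfy $\tau_a+\tau_b=\tau_r$ whenever $Q_r(\varepsilon_a,\varepsilon_b)\ne0$.

**Theorem 5.2.** *The Lie algebra $\operatorname{Der}A$ has a chain of ideals whose successive quotients are, as vector spaces, $\mathfrak t$, $\bigoplus_r\Lambda^2(V_r/U_r)^*$ and $\operatorname{Hom}(A/A^2,Z)$. In particular,*
$$\dim\operatorname{Der}A=\dim\mathfrak t+\sum_r\binom{\dim V_r/U_r}{2}+\dim Z\cdot\dim A/A^2.$$

*Proof.* A derivation $D$ preserves $Z$, so it induces a map $\bar D$ on $V$. Suppose $\pi x\in V_r$ and $\pi y\in V_s$ with $r\ne s$. In the equation $0=(Dx)y+x(Dy)$, the two terms lie in $Kw_s$ and $Kw_r$. Both therefore vanish, and so $\bar DV_r\subseteq V_r$.

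Now take $\pi x,\pi y\in V_r$. The Leibniz rule gives scalars $\tau_r$ such that
$$Dw_r=\tau_rw_r,\qquad \bar D|_{V_r}-\tau_r/2\ \text{ is skew for }b_r.\tag{6}$$
Conversely, by (1), every linear map that preserves $Z$ and the blocks and satisfies (6) is a derivation. Since $D\Omega=\Omega\tau$, we have $\tau\in\mathfrak t$.

Let any $\tau\in\mathfrak t$ be given. It induces endomorphisms $\alpha$ of $A^2$ and $\delta_r$ of $U_r$. The pairing
$$(u,v)\mapsto b_r\bigl((\delta_r-\tau_r/2)u,v\bigr)$$
on $U_r\times V_r$ is alternating on $U_r\times U_r$. So it extends to an alternating form on $V_r$, and the extensions form a coset of $\Lambda^2(V_r/U_r)^*$. These extensions correspond exactly to the maps $\bar D|_{V_r}$ that extend $\delta_r$ and satisfy (6).

Finally, given $\alpha$ and $\bar D$, a map $D$ with $D|_{A^2}=\alpha$ and $\pi D=\bar D\pi$ is obtained by lifting on a complement of $A^2$. Such maps form a coset of $\operatorname{Hom}(A/A^2,Z)$. The ideals in the statement are the kernels of $D\mapsto\tau$ and $D\mapsto(\tau,\bar D)$. ∎

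## 6. Which groups occur

In this section $K$ is algebraically closed of characteristic 0, and algebras are finite-dimensional. Algebraic groups need not be connected. Call a linear algebraic group *toral* if its identity component is a torus.

Let $(V_i)_{i\in I}$ be a finite, possibly empty, family of nonzero quadratic spaces, with subspaces $U_i\subseteq V_i$. Let $\operatorname{Sim}(V,U)$ be the group of linear automorphisms of $\bigoplus V_i$ that map each pair $(V_i,U_i)$ onto some pair $(V_{\sigma i},U_{\sigma i})$ by a $t_i$-similarity. It acts on
$$E=K^I\oplus\bigoplus_i U_i$$
by $\varepsilon_i\mapsto t_i\varepsilon_{\sigma i}$ and by restriction. For a toral group $\Gamma$ with a rational representation on $E$, put
$$\mathcal G(\Gamma,V,U)=\{(\gamma,g)\in\Gamma\times\operatorname{Sim}(V,U):\gamma\text{ and }g\text{ act in the same way on }E\}.$$

**Theorem 6.1.**

(a) *The automorphism groups of non-degenerate evolution algebras are exactly the groups $\mathcal G(\Gamma,V,U)$. In particular, every toral group occurs.*

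(b) *The reductive automorphism groups of evolution algebras are exactly the groups $\mathcal G(\Gamma,V,0)$ and the groups $H\times GL_k$ with $H$ finite.*

(c) *The connected groups in (b) are exactly $GL_k$ and $\mathbb G_m^d\times SO_{m_1}\times\dots\times SO_{m_s}$, where the $m_i\geq 3$ are odd and $0\le s\le d$.*

(d) *The Levi subalgebras of derivation algebras of evolution algebras are exactly the direct sums of algebras $\mathfrak{so}_m$ $(m\ge3)$ and at most one $\mathfrak{sl}_k$.*

*Proof of (a).* Let $A$ be non-degenerate, so that $A=\bigoplus V_r$. The group $\Gamma(A)$ is a closed group of monomial matrices, hence toral. It acts on $F\oplus\bigoplus F/N_r$. Lemma 2.1 says precisely that
$$\operatorname{Aut}A\cong\mathcal G\bigl(\Gamma(A),(V_r),(U_r)\bigr).\tag{7}$$

Conversely, let $\mathcal G=\mathcal G(\Gamma,V,U)$ be given. Replacing $\Gamma$ by a closed subgroup, we may assume that $\mathcal G\to\Gamma$ is onto. We build a skeleton on a set $R\supseteq I$ whose group of self-equivalences is $\Gamma$. The construction uses Chevalley's description of a closed subgroup as a stabiliser, and Frucht's device of marking vertices by tails.

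We take $N=0$, $k=0$, and $M_r=0$ for $r\notin I$. Write $x_r$ for the coordinate functions on $F$, and regard each $Q_r$ as a quadratic polynomial in them. A monomial map satisfies $\mu^*x_{\sigma r}=t_rx_r$. So its condition on the forms says that the linear map $x_r\mapsto Q_r$ commutes with $\mu^*$. In Steps 1–3 the indices carry colours, and we consider only colour-preserving maps.

We shall use twice that every finite-dimensional representation of $\Gamma$ is spanned by a finite $\Gamma$-stable set of one-dimensional subspaces. Such a set is given by the translates of the subspaces spanned by the vectors of a weight basis for $\Gamma^0$.

*Step 1: the given blocks.* Apply this fact to the direct sum of $\bigoplus U_i$ and a nonzero faithful representation. The external direct sum of the resulting subspaces is a faithful monomial representation $K^{I'}$, with an equivariant surjection onto $\bigoplus U_i$. Let $\lambda_i:F\to U_i$ be the components of this surjection, composed with the coordinate projection $F\to K^{I'}$.

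For $i\in I$ put
$$N_i=\ker\lambda_i,\qquad Q_i=\lambda_i^*b_i,\qquad M_i=U_i^\perp/(U_i\cap U_i^\perp).$$
For $j\in I'$ put $N_j=\ker x_j$ and $Q_j=0$. Give $I$ and $I'$ one colour each, and identify $I\sqcup I'$ with $\{1,\dots,n\}$. Then $\Gamma$ is a closed group of monomial $n\times n$ matrices, and it preserves these data.

*Step 2: monomials.* Let $y=(y_{jl})$ be a generic $n\times n$ matrix. Choose $d$ so that $\Gamma$ is defined in $GL_n$ by polynomials of degree at most $d$. Add an index for every word $u$ of length at most $d$ in the letters $y_{jl}$. Put
$$Q_\varnothing=x_\varnothing^2,\qquad Q_{uy_{jl}}=x_ux_j,\qquad N_u=\operatorname{rad}Q_u.$$
Colour each word by its sequence of second subscripts.

Every monomial $n\times n$ matrix $\gamma$ has a unique extension $\mu$ that preserves the data on words. Under this extension, $x_u$ transforms as the word $u$ does under the substitution $y\mapsto\gamma y$. To see this, first note that the condition at $\varnothing$ forces $t_\varnothing=1$. Inductively, if $\mu^*x_u=ax_{u'}$ and $\mu^*x_j=bx_{j'}$, then
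$$\mu^*Q_{uy_{jl}}=ab\,Q_{u'y_{j'l}}.$$
The forms attached to words of one colour are pairwise non-proportional. So the condition at this word is exactly $\mu^*x_{uy_{jl}}=ab\,x_{u'y_{j'l}}$.

*Step 3: equations for $\Gamma$.* Each linear form $f=\sum c_ux_u$ defines a polynomial function $\hat f=\sum c_uu$ on matrices. Let $Y$ be the space of those $f$ for which $\hat f$ vanishes on $\Gamma$. It is $\Gamma$-stable. Conversely, if the extension $\mu$ of $\gamma$ preserves $Y$, then
$$\hat f(\gamma)=\widehat{\mu^*f}(1)=0\qquad(f\in Y),$$
so $\gamma\in\Gamma$.

Choose a finite $\Gamma$-stable set of one-dimensional subspaces $Kf$ spanning $Y$. For each of them add an index $r$ with $Q_r=f^2$ and $N_r=\ker f$. Give all these indices one new colour. A map extends over them exactly when it permutes the subspaces $Kf$, and then it extends uniquely. So the colour-preserving symmetries of the data constructed so far form precisely the group $\Gamma$.

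*Step 4: removing colours.* Number the colours $1,2,\dots$. To every existing index of colour $c$, attach three tails, of lengths $c$, $c+1$ and $c+2$. A tail of length $l$ at $p_0$ consists of new indices $p_1,\dots,p_l$ with
$$Q_{p_a}=x_{p_{a-1}}^2,\qquad N_{p_a}=\ker x_{p_{a-1}}\cap\ker x_{p_a}.$$
We now have an abstract skeleton with $\bigcap N_r=0$ and $k=0$. Its algebra $A$ is therefore non-degenerate.

Every self-equivalence preserves the simple graph in which distinct $r,s$ are joined when $\varepsilon_s\notin N_r$ or $\varepsilon_r\notin N_s$. In this graph the old indices have degree at least 3, and the tail indices have degree at most 2. So a self-equivalence preserves the set of old indices and, through the tail lengths, their colours. Conversely, every colour-preserving symmetry extends uniquely over the tails, with $t_{p_a}=t_{p_{a-1}}^2$. Hence $\Gamma(A)\cong\Gamma$.

*Step 5: conclusion.* For $i\in I$, Lemma 3.1 identifies the block of $A$ and its subspace with the given pair $(V_i,U_i)$. For $r\notin I$ we have $M_r=0$ and
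$$\dim U_r^\perp=\dim(\operatorname{rad}Q_r)/N_r\le1.$$
By Lemma 3.1, the component $g_r$ of an automorphism then exists and is unique for each $\mu\in\Gamma(A)$. So (7) gives a bijective homomorphism of algebraic groups $\operatorname{Aut}A\to\mathcal G$. In characteristic 0 this is an isomorphism. Taking $I=\varnothing$ realises $\Gamma$ itself.

*Proof of (b).* Suppose $\operatorname{Aut}A$ is reductive. Then the normal unipotent subgroup $\mathcal U$ is trivial. If $k=0$, Theorem 5.1 gives $\operatorname{Aut}A\cong\widetilde\Gamma(A)$. This is $\mathcal G(\Gamma(A),M,0)$, where $M$ is the family of nonzero $M_r$.

Suppose $k>0$. Every $f\in\operatorname{Hom}(A/(A^2+Z),Z)$ gives an element $1+f$ of $\mathcal U$. Hence $A=A^2+Z$, and
$$\dim V\le\dim A^2\le|R|\le\dim V.$$
It follows that $A=A^2\oplus Z$, with $A^2$ a perfect evolution algebra. Thus $\operatorname{Aut}A=\operatorname{Aut}(A^2)\times GL_k$, and the first factor is finite [EL1].

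Conversely, $\mathcal G(\Gamma,V,0)$ is an extension of a toral group by $\prod O(V_i)$. So it is reductive, and it occurs by (a). Every finite group $H$ is the automorphism group of a perfect evolution algebra [CLTV]. Adding a $k$-dimensional summand with zero product gives $H\times GL_k$.

*Proof of (c).* Suppose $\mathcal G(\Gamma,V,0)$ is connected. We may assume that it maps onto $\Gamma$. Then $\Gamma$ is a torus, acting on $K^I$ by characters $\chi_i$.

If $\dim V_i=2l$, then $\det(g_i)/\chi_i(\gamma)^l$ maps the group onto $\{\pm1\}$, which is impossible. So every $\dim V_i$ is odd. Each similarity of $V_i$ is then uniquely a scalar $c_i$ times an element of $SO(V_i)$. Hence the group is $D\times\prod SO(V_i)$, where
$$D=\{(\gamma,(c_i)):c_i^2=\chi_i(\gamma)\text{ for all }i\}.$$
The group $D$ is connected and diagonalisable, and it contains $\{\pm1\}^I$. So it is a torus of rank at least $|I|$.

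Conversely, take $\Gamma=\mathbb G_m^d$ and $\dim V_i=m_i$, and let the $\chi_i$ be the first $s$ coordinates. Then $D\cong\mathbb G_m^d$.

*Proof of (d).* We have $\operatorname{Der}A=\operatorname{Lie}\operatorname{Aut}A$. By Theorem 5.1, its Levi subalgebra is the sum of $\mathfrak{sl}_k$ and the $\mathfrak{so}(M_r)$ with $\dim M_r\ge3$. By Theorem 3.2, $k$ and the $M_r$ can be prescribed freely. ∎

In particular, no nontrivial connected semisimple group is the automorphism group of an evolution algebra. No exceptional Lie algebra, and no $\mathfrak{sp}_{2l}$ with $l\geq3$, is a quotient of a derivation algebra.

## 7. The random walk conjecture

Let $X$ be a connected, locally finite simple graph with at least one edge, and let $d_i$ be the degree of the vertex $i$. The real evolution algebras $A(X)$ and $A_{RW}(X)$ are defined respectively by
$$e_i^2=\sum_{j\sim i}e_j\qquad\text{and}\qquad e_i^2=\frac1{d_i}\sum_{j\sim i}e_j.$$
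The graph is *biregular* if it is bipartite and the degree is constant on each side.

**Theorem 7.1.** *We have $A(X)\cong A_{RW}(X)$ if and only if $X$ is regular or biregular. If $X$ is finite, every nonzero homomorphism $A_{RW}(X)\to A(X)$ is an isomorphism.*

*Proof.* In both algebras, the blocks are spanned by the classes $r$ of vertices with equal neighbourhoods. These classes are finite. Between two classes, either all edges or no edges are present; write $r\sim s$ in the first case. Put $\mathbf 1_s=\sum_{i\in s}e_i$.

In both algebras we may take $w_r=\sum_{s\sim r}\mathbf 1_s$. The form on $V_s$ is the standard form in $A(X)$, and is $1/d_s$ times the standard form in $A_{RW}(X)$.

Let $\sigma,t_r,g_r$ come from an isomorphism $A(X)\to A_{RW}(X)$ by Lemma 2.1. Then $|\sigma s|=|s|$ and
$$g_s\pi_sw_r=t_r\pi_{\sigma s}w_{\sigma r}.$$
So $s\sim r$ if and only if $\sigma s\sim\sigma r$, and
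$$g_s\mathbf 1_s=t_r\mathbf 1_{\sigma s}\qquad(s\sim r).\tag{8}$$
By (8), two classes with a common neighbour have the same value of $t$. Evaluating the forms on (8) gives $t_s|s|=t_r^2|s|/d_{\sigma s}$, that is,
$$d_{\sigma s}=t_r^2/t_s\qquad(s\sim r).$$
If $s$ and $s'$ have a common neighbour, it follows that $d_{\sigma s}=d_{\sigma s'}$. Since $\sigma$ is an automorphism of the graph of classes, any two vertices joined by a walk of even length have equal degree. As $X$ is connected, it is regular or biregular.

Conversely, if $X$ is $d$-regular, use $e_i\mapsto de_i$. If $X$ is biregular with degrees $a$ and $b$, multiply the basis vectors on the two sides by $(a^2b)^{1/3}$ and $(ab^2)^{1/3}$ respectively. This direction is already in [CRR].

Finally, let $f:A_{RW}(X)\to A(X)$ be a homomorphism, and put $v_i=f(e_i)$. The sum of the coordinates of a product $xy$ in $A(X)$ is $\sum d_lx_ly_l$, which is a positive definite inner product. Since $v_iv_j=0$ for $i\neq j$, the $v_i$ are pairwise orthogonal for it.

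If some $v_i=0$, then $\sum_{j\sim i}v_j=d_iv_i^2=0$. By orthogonality all these $v_j$ vanish, and by connectedness $f=0$. Otherwise the $v_i$ are linearly independent, so $f$ is bijective when $X$ is finite. ∎

## 8. The complexity of isomorphism

Fix $K=\mathbb F_q$ with $q$ odd. *Linear code equivalence* (LCE) asks whether two subspaces of $K^n$ are related by a monomial map. *Permutation code equivalence* (PCE) asks the same for a permutation of the coordinates. PCE has a polynomial-time many-one reduction to LCE [ChSV].

**Theorem 8.1.** *Deciding whether two structure matrices over $K$ define isomorphic evolution algebras is polynomial-time many-one equivalent to LCE.*

*Proof.* **From codes to algebras.** Let $c_1,\dots,c_n\in K^m$ be the columns of a generator matrix of rank $m$. On $K^m\oplus\operatorname{span}\{e_i,f_i:1\le i\le n\}$, put
$$e_i^2=c_i,\qquad f_i^2=-c_i,$$
and let all other products of basis vectors be zero.

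The lines are the nonzero spaces $Kc_i$, and $N$ records their linear relations. We have $N_r=F$ and $Q_r=0$. The space $M_r$ is a sum of hyperbolic planes, one for each nonzero column on the line $r$. Its isometry class is therefore unchanged by scaling. The number $k$ is twice the number of zero columns.

By Theorem 3.2, two such algebras are isomorphic exactly when a linear bijection matches the columns up to order and nonzero scalars. This is LCE.

**From algebras to codes.** It suffices to reduce to PCE. We use the ideas of listing all scalar multiples [SS] and of encoding edges by words of low weight [PR]. We may assume that both algebras have dimension $n$. Their skeletons are computed by Gaussian elimination.

Let $\zeta$ generate $K^\times$, and put $X=\{a\varepsilon_r:a\in K^\times,\ r\in R\}$. Form a digraph with the following vertices:

* the elements of $X$;
* the pairs $(x,r)\in X\times R$;
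* the triples $(x,y,z)\in X^3$ with $z=Q_r(x,y)\varepsilon_r$ for some $r$;
* the $2n+1$ isometry classes of quadratic spaces of dimension at most $n$, each given by its dimension and discriminant.

Add the following arcs, each kind in its own colour:

* $x\to\zeta x$;
* $(x,r)\to x$;
* $(x,r)\to a\varepsilon_r$ for all $a\in K^\times$;
* arcs from each triple to its three entries, in three colours;
* $a\varepsilon_r\to[a^{-1}M_r]$, where $a^{-1}M_r$ is $M_r$ with its form scaled by $a^{-1}$;
* a directed path through the isometry classes, in a fixed order.

Let $C$ be the code of those functions $c$ on the vertices that vanish on triples and classes and satisfy
$$\sum_xc(x)\,x\in N,\qquad \sum_xc(x,r)\,x\in N_r\quad(r\in R).$$

A colour-preserving isomorphism of two such digraphs commutes with $\zeta$ on $X$, so it is induced by a monomial map. The triples express the condition on the $Q_r$, and the classes express the condition on the $M_r$. Preserving $C$ expresses the conditions on $N$ and the $N_r$. The equality $k=k'$ then follows from (3). So the algebras are isomorphic exactly when some colour-preserving isomorphism of the digraphs carries $C$ to $C'$.

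Next we absorb the digraph into the code. Replace every vertex by five copies and every arc by all 25 copies. Join distinct copies of the same vertex by arcs of a new colour, in both directions. Use one coordinate for each resulting vertex and each resulting arc. Let $\widehat C$ be spanned by

* the words $(c^{(5)},0)$, where $c^{(5)}$ is the fivefold repetition of $c\in C$;
* the words $(\delta_u-\delta_v,\delta_e)$, one for each arc $e:u\to v$, where $\delta$ denotes a unit vector.

Give the vertex coordinates one colour, and give each arc coordinate the colour of its arc.

The words with zero arc part recover $C$. Among the words with arc part $\delta_e$, the displayed generator is the only one whose vertex part has weight at most 2, because a nonzero $c^{(5)}$ has weight at least 5. It determines the ordered pair $(u,v)$, since $1\ne-1$. So the colour-preserving permutation equivalences of the codes $\widehat C$ are exactly the isomorphisms of the enlarged digraphs that preserve the repeated codes. Arcs of the new colour identify the copies of each vertex. Hence such an equivalence exists exactly when the algebras are isomorphic.

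Finally we remove the ten colours. Let $L$ bound the lengths of both codes, and repeat each coordinate of colour $j\in\{0,\dots,9\}$ exactly $(L+1)^j$ times. The multiplicity of a column of a generator matrix then determines how many original coordinates of each colour carry that column. So coloured equivalence becomes ordinary permutation equivalence, and the length remains polynomial. ∎

## Scope

The classification does not cover characteristic 2 or algebras with an infinite-dimensional block; Theorem 4.1 covers both. For degenerate algebras, Theorem 5.1 describes every automorphism group, but we determine which groups occur only in the reductive case.
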